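\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sW}{\mathsf{W}}
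\newcommand{\sM}{\mathsf{M}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sx}{\mathsf{s}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pinf}{{+}\infty}
\newcommand{\RPP}{\left]0,\pinf\right[}
\newcommand{\scal}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\norm}[1]{\|{#1}\|}
\DeclareMathOperator{\proj}{proj}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Universality of Nonexpansive Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A neural network with nonexpansive activations and weights of spectral
norm at most one is nonexpansive. Anil, Lucas, and Grosse asked in 2019
whether such networks, with sorting activations, approximate every
nonexpansive function. We answer this question affirmatively, and settle
it for every other family of activations as well. To do so, we sum the slack
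in the Lipschitz inequality over the factors of a layer, which is a
finite Hilbert direct integral of operators. Approximation between
arbitrary Hilbert spaces is possible exactly when this slack violates
every quasi-triangle inequality at small scales. Sorting and ReLU pass
this test, whereas the hyperbolic tangent and softplus fail it. For ReLU,
width $d+m+1$ suffices for maps from $\RR^d$ to $\RR^m$. By contrast, no
fixed depth suffices for scalar activations, whatever the width.
Consequences for maximally monotone operators and products of projectors
are derived.
\end{abstract}

\noindent\textbf{MSC classification.} 47H09, 47H05, 41A30, 68T07

\section{Introduction}

Let $\GG$ and $\KK$ be real Hilbert spaces. An operator
$T\colon\GG\to\KK$ is nonexpansive if its \emph{defect}
\begin{equation}
\Delta_T\colon(x,y)\mapsto\norm{x-y}^2-\norm{Tx-Ty}^2
\end{equation}
takes no negative value. Such operators parametrize the maximally
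monotone ones \cite{Livre}. They are also the operators that have to be
learned in robust classification \cite{Ciss17}, generative modeling
\cite{Miya18}, and convergent plug-and-play algorithms
\cite{Hasa20,Pesq21}. The usual way to guarantee nonexpansiveness is to
work with compositions
\begin{equation}
\label{e:net}
N=W_L\circ S_L\circ W_{L-1}\circ\cdots\circ W_1\circ S_1\circ W_0.
\end{equation}
Here each $W_l$ is affine and its linear part, called its \emph{weight},
has operator norm at most $1$, while each $S_l$ applies a nonexpansive
activation to the coordinates or to groups of coordinates. Without the
bound on the weights, every continuous nonpolynomial activation
approximates all continuous functions, with $L=1$ \cite{Lesh93}. With
the bound, one faces the following question.

\begin{problem}
\label{prob:1}
For which activations is every nonexpansive operator a limit, uniformly
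on compact sets, of operators of the form \eqref{e:net}?
\end{problem}

Anil, Lucas, and Grosse \cite{Anil19} proved a density theorem for
real-valued functions when the activation sorts groups of coordinates
and the weights are bounded in norms of $\ell^\infty$ type. They left
open the case of the spectral norm, which is the one they found easier
to train. The question is taken up in \cite{Neum23}, where activations
are compared and spline activations are shown to suffice for functions
of one variable; see also \cite{Prac23}. For the ReLU activation
$\xi\mapsto\max\{\xi,0\}$, earlier results point in the negative
direction. The absolute value cannot be represented under $\ell^\infty$
bounds \cite{Hust18}, and a real-valued ReLU network \eqref{e:net} whose
gradient has norm $1$ almost everywhere is affine \cite{Anil19}. The
density theorems of \cite{Mura25} for residual architectures concern
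real-valued functions, and those of \cite{Ecks20,Pesq21} do not impose
the spectral bound layer by layer. To our knowledge,
Problem~\ref{prob:1} has remained open for ReLU and for sorting, even
for functions from $\RR^2$ to $\RR$. Our aim is to solve it for all
activations and all Hilbert spaces.

We write layers using the Hilbert direct integrals of operators of
B\`ui and Combettes \cite{Bui23}. In that work, a family of operators on
different spaces is assembled into a single operator, properties such as
nonexpansiveness pass from the factors to the integral
\cite[Proposition~3.4]{Bui23}, and the integral is pulled back to one
space by a linear operator
\cite[Proposition~3.12 and Theorem~4.3]{Bui23}. These
operations also apply to the defect itself, and for networks they
involve only finite sums. An inequality between defects that
holds for each factor then constrains every network. Conversely, a
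prescribed defect can be synthesized by choosing the factors, one for
each pair of data points or one for each data point.

\begin{assumption}
\label{a:1}
Throughout, $\Sigma$ is a nonempty set of nonexpansive operators, called
\emph{activations}. Each of them maps a separable real Hilbert space,
which may depend on the activation, to itself.
\end{assumption}

\begin{definition}
\label{d:1}
Let $(\Omega,\mathcal F,\mu)$ be a complete $\sigma$-finite measure
space and let $\HH=\int_\Omega^\oplus\sH_\omega\,\mu(d\omega)$ be a
Hilbert direct integral \cite{Dixm69}, that is, the space of classes of
square integrable measurable sections with
$\norm{x}^2=\int_\Omega\norm{x(\omega)}^2\mu(d\omega)$. For every
$\omega\in\Omega$, let $\sS_\omega\in\Sigma$ act on $\sH_\omega$. If the
operator
\begin{equation}
\label{e:layer}
S=\int_\Omega^\oplus\sS_\omega\,\mu(d\omega)\colon
x\mapsto\bigl(\sS_\omega(x(\omega))\bigr)_{\omega\in\Omega}
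\end{equation}
maps $\HH$ to $\HH$, it is an \emph{integral layer}. It is a
\emph{layer} if $\Omega$ is finite and $\mu$ is the counting measure. A
\emph{network} of depth $L\geq1$ is an operator \eqref{e:net} in which
the $W_l$ are nonexpansive and affine and the $S_l$ are layers. Its
\emph{width} is the largest dimension of the spaces on which its layers
act. Allowing integral layers yields \emph{integral networks}. Finally,
$\Sigma$ is \emph{universal} if every nonexpansive operator between real
Hilbert spaces can be approximated by networks, uniformly on each
compact set.
\end{definition}

The answer to Problem~\ref{prob:1} depends on a single quantity.

\begin{definition}
\label{d:2}
Let $\rho\in\left]0,\pinf\right]$. Then $\kappa_\Sigma(\rho)$ is the
smallest $\kappa\in\left[2,\pinf\right[$ such that
\begin{equation}
\label{e:tri}
\Delta_{\sS}(\sr,\st)\leq\kappa\bigl(\Delta_{\sS}(\sr,\sx)+
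\Delta_{\sS}(\sx,\st)\bigr)
\end{equation}
for every $\sS\in\Sigma$ and every triple $(\sr,\sx,\st)$ of diameter at
most $\rho$. If there is no such $\kappa$, then
$\kappa_\Sigma(\rho)=\pinf$.
\end{definition}

Section~\ref{sec:2} collects notation and basic facts. In
Section~\ref{sec:3}, we prove that $\Sigma$ is universal if and only if
$\kappa_\Sigma$ is identically $\pinf$, and we turn this into a doubling
criterion for scalar activations. Section~\ref{sec:4} shows that, for
ReLU and sorting, the width can be fixed in advance, and that, for
scalar activations, the depth cannot. Section~\ref{sec:5} is devoted to
monotone operators and products of projectors.

\section{Notation and preliminary tools}
\label{sec:2}

\subsection{Notation}

Our reference for monotone operators and projectors is \cite{Livre}. The
spaces $\RR^n$ are Euclidean and $\proj_C$ is the projector onto a
nonempty closed convex set $C$.

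An operator $T$ is \emph{attainable} if, for every finite set $X$ in its
domain and every $\varepsilon>0$, some network $N$ satisfies
$\max_{x\in X}\norm{Nx-Tx}\leq\varepsilon$. Networks are nonexpansive
and stable under composition. Hence attainable operators are
nonexpansive, and they are stable under pointwise limits, under
composition, and under composition with nonexpansive affine operators.
Using finite $\varepsilon$-nets, one also sees that they are limits of
networks uniformly on each compact set. These facts remain true if only
networks of width at most $n$ are allowed.

\subsection{Defects of direct integrals}

\begin{proposition}
\label{p:def}
Let $W\colon\GG\to\HH$ be nonexpansive and affine with weight $M$, set
$R=(\Id-M^*M)^{1/2}$, and let $S$ be the integral layer
\eqref{e:layer}. Then:
\begin{enumerate}
\item\label{p:defi}
$\Delta_{T_2\circ T_1}(x,y)=\Delta_{T_1}(x,y)+\Delta_{T_2}(T_1x,T_1y)$
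for all composable operators $T_1$ and $T_2$.
\item\label{p:defii}
$\Delta_W(x,y)=\norm{R(x-y)}^2$. In particular, $W$ satisfies
\eqref{e:tri} with $\kappa=2$ on all triples.
\item\label{p:defiii}
$\Delta_S(x,y)=\int_\Omega\Delta_{\sS_\omega}(x(\omega),y(\omega))
\,\mu(d\omega)$.
\item\label{p:defiv}
The operator $T\colon\GG\to\GG\oplus\HH\colon x\mapsto(Rx,S(Wx))$
satisfies
\begin{equation}
\Delta_T(x,y)=\int_\Omega\Delta_{\sS_\omega}
\bigl((Wx)(\omega),(Wy)(\omega)\bigr)\mu(d\omega).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:defi}--\ref{p:defiii}: Expand the definitions.

\ref{p:defiv}: By \ref{p:defii}, $x\mapsto(Rx,Wx)$ is an isometry. Now
use \ref{p:defi} and \ref{p:defiii}.
\end{proof}

\subsection{Finite configurations}

Fix $n\geq1$ and set $I=\{0,\ldots,n\}$ and
$E=\{c\in\RR^I\mid\sum_{i}c_i=0\}$. A \emph{configuration} is a family
$p=(p_i)_{i\in I}$ in a real Hilbert space, and
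$D_p=(\norm{p_i-p_j}^2)_{i,j\in I}$. Inequalities between matrices are
entrywise, and $\norm{\cdot}_\infty$ is the largest modulus of an entry.
The \emph{thickness} of a symmetric matrix $D$ with zero diagonal is
\begin{equation}
\tau(D)=\min_{c\in E,\;\norm{c}_1=1}
\Bigl(-\frac12\sum_{i,j}c_ic_jD_{ij}\Bigr).
\end{equation}

\begin{lemma}
\label{l:conf}
Let $p$ and $z$ be configurations in $\HH$ and $\KK$, respectively.
Then:
\begin{enumerate}
\item\label{l:confi}
$\tau$ is concave, superadditive, and $1/2$-Lipschitzian for
$\norm{\cdot}_\infty$.
\item\label{l:confii}
$(\forall c\in E)$
$\norm{\sum_ic_ip_i}^2=-\frac12\sum_{i,j}c_ic_j(D_p)_{ij}$. Thus
$\tau(D_p)\geq0$, and $\tau(D_p)>0$ if and only if $p$ is affinely
independent.
\item\label{l:confiii}
Let $\lambda\geq0$ satisfy $(\forall c\in E)$
$\norm{\sum_ic_iz_i}\leq\lambda\norm{\sum_ic_ip_i}$. Then some
$\lambda$-Lipschitzian affine operator maps each $p_i$ to $z_i$.
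\item\label{l:confiv}
Some nonexpansive affine operator maps $p$ to a configuration in $\RR^n$
with the same matrix $D_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:confi}: $\tau$ is a minimum of $1/2$-Lipschitzian linear forms.

\ref{l:confii}: This classical identity \cite{Scho35} follows by
expanding the squares.

\ref{l:confiii}: The map $\sum_ic_ip_i\mapsto\sum_ic_iz_i$ ($c\in E$) is
well defined and linear, with norm at most $\lambda$. Extend it by zero
on the orthogonal complement of its domain and add a constant.

\ref{l:confiv}: The affine hull of $p$ has dimension at most $n$. Apply
\ref{l:confiii} to an isometric copy of $p$ in $\RR^n$.
\end{proof}

\section{Characterization of universal activations}
\label{sec:3}

We begin with the obstruction, which is obtained by integrating
\eqref{e:tri}.

\begin{proposition}
\label{p:obs}
Let $h\in\RPP$ and $N\colon\RR\to\RR$. Suppose that $N$ is a network and
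$\kappa=\kappa_\Sigma(2h)<\pinf$, or that $N$ is an integral network and
$\kappa=\kappa_\Sigma(\pinf)<\pinf$. Then
\begin{equation}
\max_{\xi\in\{-h,0,h\}}\bigl|N\xi-|\xi|\bigr|\geq\frac{h}{2\kappa+1}.
\end{equation}
\end{proposition}
\begin{proof}
At each stage of \eqref{e:net}, the image of $(-h,0,h)$ has diameter at
most $2h$. For the counting measure, so does each of its components.
Hence, in both cases, Proposition~\ref{p:def}\ref{p:defii}--\ref{p:defiii}
shows that each operator in \eqref{e:net} satisfies \eqref{e:tri} on the
triple it receives. Summing by Proposition~\ref{p:def}\ref{p:defi}, we
get
\begin{equation}
\Delta_N(-h,h)\leq\kappa\bigl(\Delta_N(-h,0)+\Delta_N(0,h)\bigr).
\end{equation}
Call the maximum $\varepsilon$; we may assume that $\varepsilon\leq h$.
Then $\Delta_N(\pm h,0)\leq4h\varepsilon$ and
$\Delta_N(-h,h)\geq4h^2-4\varepsilon^2\geq4h^2-4h\varepsilon$. Therefore
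$h\leq(2\kappa+1)\varepsilon$.
\end{proof}

For the converse, we work under the condition
\begin{equation}
\label{e:C}
(\forall\rho\in\RPP)\quad\kappa_\Sigma(\rho)=\pinf.
\end{equation}
A \emph{section} of $\sS\in\Sigma$ is a function
$\phi\colon\xi\mapsto\scal{\mathsf v}{\sS(\mathsf q+\xi\mathsf u)}$,
where $\mathsf u$ and $\mathsf v$ are unit vectors.

\begin{lemma}
\label{l:mix}
Suppose that \eqref{e:C} holds. Let $(\sS_\omega)_{\omega\in\Omega}$ be
a finite family in $\Sigma$ and, for every $\omega\in\Omega$, let
$\sW_\omega\colon\RR^n\to\sH_\omega$ be affine with weight $\sM_\omega$.
Suppose that $\sum_\omega\norm{\sM_\omega}^2\leq1$ and set
$R=(\Id-\sum_\omega\sM_\omega^*\sM_\omega)^{1/2}$. Then
$T\colon x\mapsto(Rx,(\sS_\omega(\sW_\omega x))_{\omega\in\Omega})$ is
attainable and
\begin{equation}
\label{e:mix}
\Delta_T(x,y)=\sum_{\omega\in\Omega}
\Delta_{\sS_\omega}(\sW_\omega x,\sW_\omega y).
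\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{e:mix} is Proposition~\ref{p:def}\ref{p:defiv}. If all
the activations were $\lambda$-Lipschitzian for one $\lambda<1$, then
\eqref{e:tri} would hold with $\kappa=2/(1-\lambda^2)$, contrary to
\eqref{e:C}. Hence, for every $\lambda<1$, some section $\phi$ has a
difference quotient larger than $\lambda$. Being Lipschitzian, it has a
point of differentiability $\beta$ with $\lambda<\phi'(\beta)\leq1$. For
every $k\geq1$,
\begin{equation}
\xi\mapsto\frac{1}{\sqrt k}\sum_{j=1}^k
\Bigl(\phi\Bigl(\beta+\frac{\xi}{\sqrt k}\Bigr)-\phi(\beta)\Bigr)
\end{equation}
is a network of depth $1$, and it tends to $\phi'(\beta)\xi$ as
$k\to\pinf$. Thus $\Id_\RR$ is a pointwise limit of networks of depth
$1$. Now apply such networks to the coordinates of $Rx$, in parallel
with the operators $\sS_\omega$. Since
$x\mapsto(Rx,(\sW_\omega x)_{\omega\in\Omega})$ is an isometry, this
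yields networks which converge pointwise to $T$.
\end{proof}

\begin{lemma}
\label{l:lift}
Suppose that \eqref{e:C} holds. Let $x$ be a configuration of distinct
points in $\RR^n$ and let $\eta\in\left]0,1\right[$. Then there exists
an attainable operator $T$ such that $p=(Tx_i)_{i\in I}$ satisfies
$\tau(D_p)>0$ and $D_p\geq(1-\eta)D_x$.
\end{lemma}
\begin{proof}
By \eqref{e:C} and Proposition~\ref{p:def}\ref{p:defii}, some
$\sS\in\Sigma$ is not affine. It therefore has a nonaffine section
$\phi=\scal{\mathsf v}{\sS(\mathsf q+\cdot\,\mathsf u)}$. Take a unit
vector $a$ such that the numbers $\xi_i=\scal{a}{x_i}$ are distinct, and
set $\lambda_*=\sqrt{\eta/(n+1)}$.

We claim that the vectors $(\phi(\lambda\xi_i+\beta))_{i\in I}$, where
$\lambda\in[0,\lambda_*]$ and $\beta\in\RR$, span $\RR^I$. The argument
is that of \cite{Lesh93}. Let $c$ be orthogonal to all of them. Some
mollification $\psi$ of $\phi$ is not affine and, being Lipschitzian, it
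is not a polynomial. We have $\sum_ic_i\psi(\lambda\xi_i+\beta)=0$.
Differentiating $k$ times at $\lambda=0$ gives
$\psi^{(k)}(\beta)\sum_ic_i\xi_i^k=0$ for every $\beta$. Hence
$\sum_ic_i\xi_i^k=0$ for every $k\geq0$, and so $c=0$.

Let $(\lambda_\omega,\beta_\omega)_{\omega\in I}$ be the parameters of a
basis. Apply Lemma~\ref{l:mix} with $\sS_\omega=\sS$ and
$\sW_\omega=\mathsf q+(\lambda_\omega\scal{a}{\cdot}+\beta_\omega)
\mathsf u$. Then $p$ is linearly independent, and \eqref{e:mix} yields
$\Delta_T(x_i,x_j)\leq\eta\norm{x_i-x_j}^2$.
\end{proof}

We can now solve Problem~\ref{prob:1}.

\begin{theorem}
\label{t:1}
The following are equivalent:
\begin{enumerate}
\item\label{t:1i}
$(\forall\rho\in\RPP)$ $\kappa_\Sigma(\rho)=\pinf$.
\item\label{t:1ii}
Let $x$ and $y$ be configurations in real Hilbert spaces such that
$\norm{y_i-y_j}<\norm{x_i-x_j}$ whenever $i\neq j$. Then some network
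maps each $x_i$ to $y_i$.
\item\label{t:1iii}
$\Sigma$ is universal.
\item\label{t:1iv}
The absolute value function on $\RR$ is attainable.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:1i}$\Rightarrow$\ref{t:1ii}:
By Lemma~\ref{l:conf}\ref{l:confiv}, we may assume that $x$ lies in
$\RR^n$. Say that a matrix is \emph{reachable} if it equals $D_p$, where
$p=(Tx_i)_{i\in I}$ and $T$ is attainable. By the same lemma, $p$ can
then be taken in $\RR^n$.

Let $U$ be the matrix with zero diagonal and all other entries equal to
$1$. It is the matrix of a regular simplex, so $\tau(U)>0$. Choose
$\eta\in\left]0,1\right[$ such that $D_y+\eta U\leq(1-\eta)D_x$.
Lemma~\ref{l:lift} provides a reachable matrix $D^0$ such that
\begin{equation}
\tau(D^0)>0\quad\text{and}\quad B=D^0-D_y-\eta U\geq0.
\end{equation}
Set $b=\norm{B}_\infty$ and
$\tau_0=\frac12\min\{\tau(D^0),\eta\tau(U)\}$. By
Lemma~\ref{l:conf}\ref{l:confi}--\ref{l:confii},
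\begin{equation}
\label{e:seg}
(\forall\vartheta\in[0,1])\quad\tau(D^0-\vartheta B)\geq2\tau_0.
\end{equation}
Let $\Omega$ be the set of pairs $(i,j)\in I^2$ with $i<j$, and take
$\varepsilon\in\left]0,1\right]$ such that
$|\Omega|(1+b)\varepsilon\leq\tau_0$. By \ref{t:1i}, there exist
$\sS\in\Sigma$ and a triple $(\sr,\sx,\st)$ of diameter at most
$\varepsilon$ such that
\begin{equation}
\label{e:bad}
\Delta_{\sS}(\sr,\sx)+\Delta_{\sS}(\sx,\st)<\varepsilon\delta,
\quad\text{where}\quad
\delta=\Delta_{\sS}(\sr,\st)\in\left]0,\varepsilon^2\right].
\end{equation}
For $\omega=(i,j)\in\Omega$, define a configuration $z^\omega$ by
$z^\omega_i=\sr$, $z^\omega_j=\st$, and $z^\omega_k=\sx$ for every other
$k$. Set $F_\omega=(\Delta_{\sS}(z^\omega_k,z^\omega_l))_{k,l\in I}$.
Its $(i,j)$ and $(j,i)$ entries equal $\delta$ and, by \eqref{e:bad},
its other entries lie in $[0,\varepsilon\delta]$. We claim that
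\begin{equation}
\label{e:step}
\bigl[\;D\text{ is reachable},\;\;\tau(D)\geq\tau_0,\;\;
\Omega'\subset\Omega\;\bigr]\quad\Rightarrow\quad
D-\sum_{\omega\in\Omega'}F_\omega\text{ is reachable}.
\end{equation}
Indeed, write $D=D_p$ as above, with $p$ in $\RR^n$. For
$\omega=(i,j)\in\Omega$ and $c\in E$,
\begin{equation}
\Bigl\|\sum_kc_kz_k^\omega\Bigr\|
=\norm{c_i(\sr-\sx)+c_j(\st-\sx)}
\leq\varepsilon\norm{c}_1
\leq\frac{\varepsilon}{\sqrt{\tau_0}}\Bigl\|\sum_kc_kp_k\Bigr\|.
\end{equation}
By Lemma~\ref{l:conf}\ref{l:confiii}, some
$(\varepsilon/\sqrt{\tau_0})$-Lipschitzian affine operator $\sW_\omega$
maps $p$ to $z^\omega$. Since $|\Omega|\varepsilon^2\leq\tau_0$,
Lemma~\ref{l:mix} applies to $(\sS,\sW_\omega)_{\omega\in\Omega'}$, and
\eqref{e:mix} gives \eqref{e:step}.

Next, set $K=\lfloor b/\delta\rfloor+1$ and, for $k\in\{0,\ldots,K\}$,
\begin{equation}
n_\omega(k)=\Bigl\lfloor\frac{kB_\omega}{K\delta}\Bigr\rfloor
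\quad\text{and}\quad
D^k=D^0-\sum_{\omega\in\Omega}n_\omega(k)F_\omega.
\end{equation}
Then $n_\omega(k)-n_\omega(k-1)\in\{0,1\}$ for $k\geq1$. Moreover,
$n_\omega(k)\delta\leq b$ and
$|n_\omega(k)\delta-kB_\omega/K|\leq\delta$. Hence
\begin{equation}
\label{e:err}
\Bigl\|D^k-\Bigl(D^0-\frac kKB\Bigr)\Bigr\|_\infty
\leq\delta+|\Omega|b\varepsilon\leq\tau_0.
\end{equation}
Together with \eqref{e:seg} and Lemma~\ref{l:conf}\ref{l:confi}, this
shows that $\tau(D^k)\geq\tau_0$ for every $k$. By \eqref{e:step} and
induction, $D^K$ is reachable.

Finally, \eqref{e:err} yields
$\tau(D^K-D_y)\geq\eta\tau(U)-\tau_0/2>0$. As $\tau$ is continuous,
there is a network $N$ such that $p=(Nx_i)_{i\in I}$ satisfies
$\tau(D_p-D_y)>0$. By
Lemma~\ref{l:conf}\ref{l:confii}--\ref{l:confiii}, a nonexpansive affine
operator $W$ maps $p$ to $y$. The network $W\circ N$ has the required
property.

\ref{t:1ii}$\Rightarrow$\ref{t:1iii}:
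Let $T$ be nonexpansive. For every $\lambda\in\left]0,1\right[$,
\ref{t:1ii} shows that $\lambda T$ agrees with a network on any given
finite set. Hence $T$ is attainable.

\ref{t:1iii}$\Rightarrow$\ref{t:1iv}: Clear.

\ref{t:1iv}$\Rightarrow$\ref{t:1i}: Proposition~\ref{p:obs}.
\end{proof}

\begin{remark}
Moving one configuration to another along a segment of squared distance
matrices is a device of Alexander \cite{Alex85}, which is also central
in \cite{Bezd02}. The point of \eqref{e:step} is that a direct integral
indexed by pairs can follow such a segment. Brehm \cite{Breh81} extends
every contraction of a finite set to a piecewise isometry, but that
extension does not come with a factorization \eqref{e:net}.
\end{remark}

For integral networks, the restriction to small triples disappears.

\begin{corollary}
\label{c:int}
Integral networks approximate every nonexpansive operator, uniformly on
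each compact set, if and only if $\kappa_\Sigma(\pinf)=\pinf$.
\end{corollary}
\begin{proof}
Necessity follows from Proposition~\ref{p:obs}. For sufficiency, set
$\Sigma'=\{\gamma^{-1}\sS(\gamma\,\cdot)\mid\sS\in\Sigma,\,\gamma>0\}$.
Then $\kappa_{\Sigma'}(\rho)=\kappa_\Sigma(\pinf)$ for every $\rho$, so
$\Sigma'$ is universal. On the other hand,
$\gamma^{-1}\sS(\gamma\,\cdot)$ is unitarily equivalent to the direct
integral of $\sS$ over one atom of mass $\gamma^{-2}$. Thus every
network over $\Sigma'$ is an integral network over $\Sigma$.
\end{proof}

Let $\sigma\colon\RR\to\RR$ be nonexpansive and let $\nu_\pm$ be the
measures with densities $1\pm\sigma'$. Then
\begin{equation}
\label{e:nu}
\Delta_\sigma(r,t)=\nu_+([r,t])\,\nu_-([r,t])\quad(r\leq t).
\end{equation}
A measure $\nu$ is \emph{doubling up to scale $\rho$} if there is a
constant $C$ such that $\nu(J')\leq C\nu(J)$ for all compact intervals
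$J\subset J'$ whose lengths satisfy $|J'|\leq\min\{2|J|,\rho\}$.

\begin{proposition}
\label{p:dbl}
Let $\rho\in\left]0,\pinf\right]$. Then $\kappa_{\{\sigma\}}(\rho)<\pinf$
if and only if $\nu_+$ and $\nu_-$ are doubling up to scale $\rho$.
Consequently, $\{\sigma\}$ is universal if and only if, for every
$\rho\in\RPP$, one of these two measures is not doubling up to scale
$\rho$.
\end{proposition}
\begin{proof}
Suppose that both measures are doubling up to scale $\rho$ with constant
$C\geq1$, and let $(r,s,t)$ have diameter at most $\rho$. One of the two
intervals joining $s$ to $r$ and to $t$ either contains the interval
joining $r$ to $t$, or is contained in it and has at least half its
length. By \eqref{e:nu},
$\Delta_\sigma(r,t)\leq C^2\max\{\Delta_\sigma(r,s),\Delta_\sigma(s,t)\}$.

Conversely, suppose that $\kappa=\kappa_{\{\sigma\}}(\rho)<\pinf$. Let
$J$ and $K$ be adjacent compact intervals with
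$0<|K|\leq|J|/(4\kappa)$ and $|J\cup K|\leq\rho$. If $\nu_-(J)\geq|J|$,
then $\nu_-(K)\leq2|K|\leq\nu_-(J)$. Otherwise $\nu_+(J)>|J|$, and
\eqref{e:nu} and \eqref{e:tri} give
\begin{equation}
|J|\nu_-(K)\leq\nu_+(J\cup K)\nu_-(J\cup K)
\leq2\kappa|J|\nu_-(J)+2\kappa|K|\nu_-(K)
\leq2\kappa|J|\nu_-(J)+\tfrac12|J|\nu_-(K).
\end{equation}
In both cases, $\nu_-(J\cup K)\leq(1+4\kappa)\nu_-(J)$. At most
$4\kappa+2$ such extensions lead from $J$ to any interval $J'\supset J$
with $|J'|\leq\min\{2|J|,\rho\}$. The same argument applies to $\nu_+$.
The last assertion follows from Theorem~\ref{t:1}.
\end{proof}

\begin{example}
\label{ex:1}
In each item, $\Sigma$ has one element.
\begin{enumerate}
\item
The map $\sS$ which sorts the coordinates of $\RR^q$, $q\geq2$, is
universal. This answers the question of \cite{Anil19}. Indeed, if
$\sr=\eta e_1$, $\sx=0$, and $\st=\eta e_2$ with $\eta>0$, then
$\Delta_{\sS}(\sr,\sx)=\Delta_{\sS}(\sx,\st)=0<\Delta_{\sS}(\sr,\st)$.
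\item
A nonaffine nonexpansive $\sigma\colon\RR\to\RR$ which has slope $1$, or
slope $-1$, on some open interval is universal. Indeed, a nonzero
measure that vanishes on an interval is not doubling up to any scale.
This covers ReLU, leaky ReLU, soft thresholding, and clipping.
\item
The projector $\sS$ onto a nonempty closed convex set $C$ which is not
an affine subspace is universal. Indeed, there exist $\mathsf x$ and
$\mathsf c\in C$ such that $\sx=\sS\mathsf x$ satisfies
$\scal{\mathsf x-\sx}{\mathsf c-\sx}<0$. Put
$\sr=\sx+\eta^2(\mathsf x-\sx)$ and $\st=\sx+\eta(\mathsf c-\sx)$. As
$\eta\downarrow0$, the left-hand side of \eqref{e:tri} is of order
$\eta^3$ and the right-hand side is of order $\eta^4$.
\item
The function $\tanh$ is not universal, and the corresponding integral
networks are not dense either. Indeed, $\nu_+(J)$ is comparable to $|J|$
and $\nu_-(J)$ is comparable to $|J|\min\{1,\max_{\xi\in J}\xi^2\}$, so
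both measures are doubling up to scale $\pinf$.
\item
The softplus function $\xi\mapsto\ln(1+e^\xi)$ is not universal, but the
corresponding integral networks are dense. Indeed, the densities of
$\nu_\pm$ have Lipschitzian logarithms, whereas
$\nu_-([0,2\ell])/\nu_-([\ell,2\ell])\to\pinf$ as $\ell\to\pinf$.
\end{enumerate}
\end{example}

\section{Width and depth of universal networks}
\label{sec:4}

\subsection{Bounded width}

The width of the networks of Section~\ref{sec:3} grows with the number
of data points. For the most common universal activations, this can be
avoided by using one factor per point instead of one per pair. A
\emph{chain} in $\RR^n$ is a finite composition of nonexpansive affine
operators and projectors onto closed half-spaces. Its \emph{length} is
the number of these projectors.

\begin{proposition}
\label{p:chain}
Let $k\geq2$, let $\theta\in\left]0,1/2\right]$, and let
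$(x_i,y_i)_{1\leq i\leq k}$ be a family in $\RR^d\times\RR^m$ such that
\begin{equation}
\theta\leq\norm{x_i-x_j}\leq1\quad\text{and}\quad
\norm{y_i-y_j}\leq(1-\theta)\norm{x_i-x_j}\quad(i\neq j).
\end{equation}
Then some chain in $\RR^d\times\RR^m\times\RR$ maps each $(x_i,0,0)$ to
$(0,y_i,0)$. Its length is at most $c_0m^2k^3\theta^{-9}$, where $c_0$
is an absolute constant.
\end{proposition}
\begin{proof}
After translating and relabeling, we may assume that $x_1=0$, $y_1=0$,
and $\norm{x_1}\leq\cdots\leq\norm{x_k}\leq1$. Set $\lambda=1-\theta/2$,
$z_i=y_i/\lambda$, and $\psi_i=\norm{x_i}^2-\norm{z_i}^2$. Since
$1-\theta\leq\lambda^2$, we have $\norm{z_i}\leq1$, $\psi_i\in[0,1]$,
and
\begin{equation}
\label{e:B}
B_{ij}=\norm{x_i-x_j}^2-\norm{z_i-z_j}^2\geq(1-\lambda^2)\theta^2
\geq\theta^3/2\quad(i\neq j).
\end{equation}
We first write $(z_i,\psi_i)$ into the last $m+1$ coordinates at a small
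scale, and then amplify $z_i$.

Set $\eta=\theta^3/(64k(m+1))$ and
$\ell_i\colon u\mapsto4\theta^{-2}\scal{x_i}{u-x_i}$. Then
$\ell_i(x_i)=0$ and, if $j<i$,
\begin{equation}
\label{e:ell}
\ell_i(x_j)=2\theta^{-2}\bigl(\norm{x_j}^2-\norm{x_i}^2-
\norm{x_j-x_i}^2\bigr)\leq-2.
\end{equation}
For $i=1,\ldots,k$ in turn, and for each $l\in\{1,\ldots,m+1\}$, apply
to $(u,\zeta)\in\RR^d\times\RR^{m+1}$ the two updates
\begin{equation}
\label{e:upd}
\zeta_l\leftarrow\max\{\zeta_l,\eta(w+\ell_i(u))\},\qquad
\zeta_l\leftarrow\min\{\zeta_l,\eta(w-\ell_i(u))\},
\end{equation}
where $w\in[-1,1]$ is the $l$th coordinate of $(z_i,\psi_i)$. They set
$\zeta_l=\eta w$ above $x_i$ and, by \eqref{e:ell}, they preserve the
values already set above $x_1,\ldots,x_{i-1}$. The resulting operator
$F$ therefore maps $(x_i,0,0)$ to $(x_i,\eta z_i,\eta\psi_i)$. Each
update has the form $G^{-1}\circ\proj_H\circ G$, where $H$ is a
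half-space and the affine shears $G$ and $G^{-1}$ are
$(1+4\eta\theta^{-2})$-Lipschitzian. Set
\begin{equation}
\alpha_0=(1+4\eta\theta^{-2})^{-4k(m+1)}\geq1-\theta/4
\quad\text{and}\quad\gamma=\alpha_0\eta.
\end{equation}
Since $a\proj_H=\proj_{aH}\circ(a\,\Id)$ for $a>0$, the factor
$\alpha_0$ can be distributed among the $4k(m+1)$ shears. Hence
$\alpha_0F$ is a chain of length $2k(m+1)$. It brings the points to the
positions
\begin{equation}
\label{e:pos}
p_i=(\alpha x_i,\beta z_i,\gamma\psi_i),
\end{equation}
with $(\alpha,\beta)=(\alpha_0,\gamma)$.

Now suppose that the points are in positions \eqref{e:pos}, where
\begin{equation}
\label{e:inv}
\alpha>0,\quad\beta\geq\gamma,\quad\text{and}\quad
\alpha^2+\beta^2\geq\alpha_0^2,
\end{equation}
and that $\beta<\lambda$. Then
$\alpha^2\geq\alpha_0^2-\lambda^2\geq\theta/4\geq\gamma^2$. Set
$\varepsilon=\theta^3\gamma^2/36$,
\begin{equation}
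v_i=\varepsilon\Bigl(-\frac{2x_i}{\alpha},\frac{2z_i}{\beta},
\frac1\gamma\Bigr),\quad\text{and}\quad
H_i=\bigl\{p\mid\scal{v_i}{p-p_i-v_i}\geq0\bigr\}.
\end{equation}
We have $\norm{v_i}\leq3\varepsilon/\gamma$,
$\proj_{H_i}p_i=p_i+v_i$, and
\begin{equation}
\label{e:key}
\scal{v_i}{p_j-p_i}
=\varepsilon\bigl(-2\scal{x_i}{x_j-x_i}+2\scal{z_i}{z_j-z_i}
+\psi_j-\psi_i\bigr)=\varepsilon B_{ij}.
\end{equation}
By \eqref{e:B}, $\varepsilon B_{ij}\geq18\varepsilon^2/\gamma^2$ for
$j\neq i$, so that both $p_j$ and $p_j+v_j$ lie in $H_i$. Consequently,
$\proj_{H_k}\circ\cdots\circ\proj_{H_1}$ maps each $p_i$ to $p_i+v_i$.
After a translation of the last coordinate, the points are again of the
form \eqref{e:pos}, with parameters
\begin{equation}
\alpha'=\alpha-\frac{2\varepsilon}{\alpha}>0
\quad\text{and}\quad\beta'=\beta+\frac{2\varepsilon}{\beta}.
\end{equation}
Since $\alpha'^2\geq\alpha^2-4\varepsilon$ and
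$\beta'^2\geq\beta^2+4\varepsilon$, \eqref{e:inv} is preserved. We thus
reach $\beta\geq\lambda$ after at most $\lceil1/(4\varepsilon)\rceil$
such sweeps. The nonexpansive operator
$(u,v,\xi)\mapsto(0,\lambda v/\beta,0)$ then sends $p_i$ to $(0,y_i,0)$.
The total length is at most $2k(m+1)+k\lceil1/(4\varepsilon)\rceil$, and
$\gamma\geq\eta/2$ gives the announced bound.
\end{proof}

\begin{remark}
On the points $(p_i)_{1\leq i\leq k}$, a sweep agrees with
$\Id-\sum_i\sM_i^*\circ\mathsf A_i\circ\sM_i$, where
$\sM_i=\scal{v_i/\norm{v_i}}{\cdot}$ and
$\mathsf A_i\colon\xi\mapsto\min\{\xi-\sM_i(p_i+v_i),0\}$. It is thus an
Euler step for an integral composite, in the sense of
\cite[Section~5]{Bui23}, of scalar monotone operators indexed by the
data. When $d=m$, the affine functions behind \eqref{e:key} are, after a
linear change of variables, those which define the Fitzpatrick function
\cite{Fitz88} of the monotone set $\{(x_i+z_i,x_i-z_i)\}_{1\leq i\leq k}$.
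The updates \eqref{e:upd} are a rescaled form of the max-min strings of
\cite{Hani17}. Turning a vector at little cost by many small projections
is familiar from the theory of products of projectors \cite{Kope14}.
\end{remark}

A \emph{rectifier} is a nonaffine nonexpansive function from $\RR$ to
$\RR$ which is isometric on a half-line. Examples are ReLU, leaky ReLU,
and the absolute value.

\begin{lemma}
\label{l:half}
Suppose that $\Sigma$ contains a rectifier, in which case we set $q=1$,
or the sorting map of $\RR^q$ for some $q\geq2$. Let $n$ be a multiple
of $q$. Then every projector onto a closed half-space of $\RR^n$ is
attainable by networks of width $n$ with orthogonal weights. For ReLU,
it agrees on any given bounded set with such a network of depth $1$.
\end{lemma}
\begin{proof}
Up to affine isometries, the projector is
$(\xi_1,\ldots,\xi_n)\mapsto(\max\{\xi_1,0\},\xi_2,\ldots,\xi_n)$.
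Changing signs and translating, we may assume that a rectifier $\sigma$
is the identity on $\left[0,\pinf\right[$ and on no larger interval.
Then
\begin{equation}
\label{e:rect}
(\forall\xi<0)\quad\xi<\sigma(\xi)\leq-\xi.
\end{equation}
Add a large constant to $\xi_2,\ldots,\xi_n$ before the layer and
subtract it afterwards. On a given bounded set, this realizes
$(\xi_1,\ldots,\xi_n)\mapsto(\sigma(\xi_1),\xi_2,\ldots,\xi_n)$ with
depth $1$, which settles the case of ReLU. For the sorting map, add
widely separated increasing constants to the coordinates, the first two
being equal. On a given bounded set, the layer then only sorts the first
two coordinates. After a rotation, this is the previous operator with
$\sigma=|\cdot|$, which also satisfies \eqref{e:rect}.

It remains to approximate $\max\{\cdot,0\}$ by compositions of the
functions $\sigma_b=b+\sigma(\cdot-b)$. By \eqref{e:rect}, the iterates
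of $\sigma_b$ converge pointwise to a function $\pi_b$ which fixes
$\left[b,\pinf\right[$ and maps $[b-h,b]$ into $[b,b+h]$ for every
$h>0$. Hence $\pi_0\circ\pi_{-h}\circ\cdots\circ\pi_{-(K-1)h}$ fixes
$\left[0,\pinf\right[$ and maps $[-Kh,0]$ into $[0,h]$. Let
$h\downarrow0$ and $Kh\to\pinf$.
\end{proof}

\begin{theorem}
\label{t:2}
Let $\Sigma$ and $q$ be as in Lemma~\ref{l:half}, let
$T\colon\RR^d\to\RR^m$ be nonexpansive, and let $C\subset\RR^d$ be
compact. Then:
\begin{enumerate}
\item\label{t:2i}
$T$ is a uniform limit on $C$ of networks of width
$q\lceil(d+m+1)/q\rceil$.
\item\label{t:2ii}
Suppose that $\Sigma$ contains ReLU and that $C$ has diameter at most
$1$. Then, for every $\theta\in\left]0,1/2\right]$, some ReLU network of
width $d+m+1$ and depth at most $c_0m^2(3/\theta)^{3d+9}$ is within
$3\theta$ of $T$ on $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conjugate of a chain by a dilation is a chain, so we may assume that
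$C$ has diameter at most $1$. Let $\{x_1,\ldots,x_k\}$ be a maximal
$\theta$-separated subset of $C$. A volume comparison gives
$k\leq(3/\theta)^d$. If $k=1$, a constant network is within $\theta$ of
$T$ on $C$. Otherwise, apply Proposition~\ref{p:chain} with
$y_i=Tx_1+(1-\theta)(Tx_i-Tx_1)$. Compose the resulting chain with
$x\mapsto(x,0,0)$ and with the projection onto $\RR^m$. This operator is
nonexpansive and within $\theta$ of $T$ at each $x_i$, hence within
$3\theta$ of $T$ on $C$. Both assertions now follow from
Lemma~\ref{l:half}, after padding with zero coordinates in \ref{t:2i}.
\end{proof}

\begin{remark}
Without any bound on the weights, ReLU networks of width $d+m$ are dense
in the continuous functions on compact sets, and those of width $d$ are
not \cite{Hani17}. Theorem~\ref{t:2} exceeds the first of these values
by one neuron. We have not determined the minimal width, and the depth
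bound in \ref{t:2ii} is not claimed to be optimal.
\end{remark}

\subsection{Unbounded depth}

Set $V=\{-1,1\}^2$ and $X=V\cup\{(\pm1/4,0)\}$. Define $g\colon X\to\RR$
by $g(\xi_1,\xi_2)=\xi_1\xi_2$ on $V$ and $g(\pm1/4,0)=\pm1/4$. The two
inner points are at distance at least $5/4$ from $V$, and one checks
from this that $g$ is nonexpansive. It therefore extends to a
nonexpansive function on $\RR^2$. Let $\EE$ consist of the four sides of
the square and the segment joining the inner points. Then
$\Delta_g(x,y)=0$ for every $[x,y]\in\EE$.

Let $(c^1,c^2,c^3)$ be an orthonormal basis of the orthogonal
complement, in $\RR^X$, of the restrictions of affine functions. We take
$c^1=g/2$ on $V$ and $c^1=0$ elsewhere. For a map $p$ from $X$ to a
Hilbert space, set
\begin{equation}
\Phi(p)=\sum_{j=1}^3\Bigl\|\sum_{x\in X}c^j_x\,p(x)\Bigr\|^2.
\end{equation}
If $p$ is real-valued, $\Phi(p)$ is its squared distance to the affine
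functions.

\begin{lemma}
\label{l:six}
There is a constant $c_1\geq1$ such that, for every $h\colon X\to\RR$
and every nonexpansive $\sigma\colon\RR\to\RR$,
\begin{equation}
\label{e:six}
\Phi(\sigma\circ h)\leq c_1\Bigl(\Phi(h)+
\sum_{[x,y]\in\EE}\Delta_\sigma\bigl(h(x),h(y)\bigr)\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Otherwise, there are $h_k$ and $\sigma_k$ such that
$\Phi(\sigma_k\circ h_k)>k(\Phi(h_k)+\delta_k)$, where $\delta_k$ is the
corresponding sum in \eqref{e:six}. Then $h_k$ is not constant. After
translating and rescaling, we may assume that $\min h_k=0$,
$\max h_k=1$, and $\sigma_k(0)=0$. It follows that
$\Phi(\sigma_k\circ h_k)\leq6$, so that $\Phi(h_k)\to0$ and
$\delta_k\to0$. Along a subsequence, $h_k$ tends to the restriction of
an affine function $h$ which maps $[-1,1]^2$ onto $[0,1]$, and
$\sigma_k$ tends uniformly on $[0,1]$ to a nonexpansive function
$\sigma$. For $e=[x,y]\in\EE$, let $J_{e,k}$ be the interval with
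endpoints $h_k(x)$ and $h_k(y)$, and set $J_e=h(e)$. The defect of
$\sigma$ vanishes at the endpoints of $J_e$. Hence $\sigma$ has constant
slope $1$ or $-1$ on each nondegenerate $J_e$.

Let $\beta\in\left]0,1\right[$. The line $\{h=\beta\}$ passes through
the interior of the square. Either it crosses a side transversally away
from the vertices, or it is a diagonal and crosses the inner segment
transversally at its midpoint. Thus $\beta$ is interior to some $J_e$.
The slope of $\sigma$ is therefore constant on $[0,1]$. Changing signs
if necessary, we take it equal to $1$.

Let $\EE'$ be the set of sides $e$ for which $J_e$ is nondegenerate, and
let $\nu_{\pm,k}$ be the measures associated with $\sigma_k$. For
$e\in\EE'$, we have $\nu_{+,k}(J_{e,k})\to2|J_e|>0$. By \eqref{e:nu},
there is a constant $a$ such that $\nu_{-,k}(J_{e,k})\leq a\delta_k$ for
all $e\in\EE'$ and all large $k$. The set $\EE'$ consists either of the
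four sides or of two opposite sides with $J_e=[0,1]$. Moreover, for
large $k$, the extreme values of $h_k$ are attained on $V$. In both
cases, the intervals $(J_{e,k})_{e\in\EE'}$ thus cover $[0,1]$ for large
$k$. Hence $|\sigma_k(\xi)-\xi|\leq4a\delta_k$ on $[0,1]$ and
$\Phi(\sigma_k\circ h_k)\leq2\Phi(h_k)+192a^2\delta_k^2$. For large $k$,
this is a contradiction.
\end{proof}

\begin{theorem}
\label{t:3}
The following assertions hold for integral networks $N$ of depth $L$ and
arbitrary width.
\begin{enumerate}
\item\label{t:3i}
If all the activations act on $\RR$ and $N\colon\RR^2\to\RR$, then
$\max_{x\in X}|Nx-g(x)|\geq c_1^{-L}/34$.
\item\label{t:3ii}
If all the activations are firmly nonexpansive and $N\colon\RR\to\RR$,
then $\max_{\xi\in\{-1,0,1\}}|N\xi-|\xi||\geq1/(16L)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case, call the maximum $\varepsilon$. We may assume that
$\varepsilon\leq1/2$.

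\ref{t:3i}: Let $p_l$ be the map which sends $x\in X$ to the output of
$W_l$ in \eqref{e:net}, and let $\delta_l$ be the sum over
$[x,y]\in\EE$ of $\Delta_{S_l}(p_{l-1}(x),p_{l-1}(y))$. Then
$\Phi(p_0)=0$. The functional $\Phi$ does not increase under
nonexpansive affine operators, and its value in a direct integral is the
integral of its values on the factors. Integrating \eqref{e:six} and
using Proposition~\ref{p:def}\ref{p:defiii}, we obtain
$\Phi(p_l)\leq c_1(\Phi(p_{l-1})+\delta_l)$. Therefore, by
Proposition~\ref{p:def}\ref{p:defi},
\begin{equation}
\Phi(p_L)\leq c_1^L\sum_{[x,y]\in\EE}\Delta_N(x,y)
\leq c_1^L\sum_{[x,y]\in\EE}4\varepsilon\norm{x-y}=34c_1^L\varepsilon.
\end{equation}
On the other hand,
$\sqrt{\Phi(p_L)}\geq\sum_{x\in X}c^1_x\,Nx\geq2-2\varepsilon\geq1$.

\ref{t:3ii}: At each stage of \eqref{e:net}, let $u_\pm$ be the image of
$\pm1$ minus that of $0$, so that $\norm{u_\pm}\leq1$. The number
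$\scal{u_+}{u_-}$ starts at $-1$ and ends at a value at least
$(1-2\varepsilon)^2\geq1-4\varepsilon$. Denote by $\delta_\pm$ the
defects of one stage on these two pairs. For each sign, they sum over
all stages to $\Delta_N(\pm1,0)\leq4\varepsilon$. By
Proposition~\ref{p:def}\ref{p:defii}, an affine stage changes
$\scal{u_+}{u_-}$ by at most $(\delta_++\delta_-)/2$. An integral layer
is firmly nonexpansive \cite[Proposition~3.4(ii)]{Bui23}. It thus moves
$u_\pm$ by at most $\sqrt{\delta_\pm}$, and it changes $\scal{u_+}{u_-}$
by at most $\sqrt{\delta_+}+\sqrt{\delta_-}$. By the Cauchy--Schwarz
inequality, $2-4\varepsilon\leq4\varepsilon+4\sqrt{L\varepsilon}$. This
is impossible if $\varepsilon<1/(16L)$.
\end{proof}

\begin{example}
The order $1/L$ in Theorem~\ref{t:3}\ref{t:3ii} is attained by ReLU
networks of width $2$. Let $L\geq2$ and embed $[-1,1]$ in $\RR^2$ as a
horizontal segment. For $l=1,\ldots,L$, project onto the half-plane of
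polar angles $[-\pi l/L,\pi-\pi l/L]$. Each projection fixes the right
half of the segment. It turns the other half by the angle $\pi/L$ and
shrinks it by the factor $\cos(\pi/L)$. The first coordinate of the
result is within $1-\cos^L(\pi/L)\leq\pi^2/(2L)$ of $|\cdot|$.
\end{example}

\section{Application to monotone operators and products of projectors}
\label{sec:5}

An operator $A\colon\HH\to2^\HH$ with resolvent $J_A=(\Id+A)^{-1}$ is
maximally monotone if and only if $2J_A-\Id$ is a nonexpansive operator
defined on all of $\HH$ \cite[Chapters~4 and 23]{Livre}. Every network
$N\colon\HH\to\HH$ therefore determines a maximally monotone operator
$A_N$ through $J_{A_N}=(\Id+N)/2$. This parametrization is used in
\cite{Pesq21} to learn monotone operators. The next result says when
nothing is lost by enforcing nonexpansiveness layer by layer.

\begin{corollary}
Let $\HH\neq\{0\}$ be a separable real Hilbert space. Then \eqref{e:C}
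holds if and only if, for every maximally monotone
$A\colon\HH\to2^\HH$, there is a sequence of networks $(N_k)_{k\geq0}$
such that $J_{A_{N_k}}\to J_A$ uniformly on compact sets.
\end{corollary}
\begin{proof}
Suppose that \eqref{e:C} holds, and let $(x_j)_{j\geq0}$ be dense in
$\HH$. By Theorem~\ref{t:1}, some network $N_k$ is within $2^{-k}$ of
$2J_A-\Id$ on $\{x_0,\ldots,x_k\}$. Since all these operators are
nonexpansive, the convergence is uniform on compact sets. Conversely,
take a unit vector $e$ and let $A$ be the normal cone operator of
$\{x\mid\scal{e}{x}\geq0\}$. Then
$\scal{e}{(2J_A-\Id)(\xi e)}=|\xi|$, so the absolute value is
attainable and Theorem~\ref{t:1} yields \eqref{e:C}.
\end{proof}

Our last result removes the affine contractions from the chains. It
shows that, after a dilation to a space of fixed dimension, half-space
projectors generate all nonexpansive operators. It also covers the
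networks with orthonormal weights used in \cite{Anil19,Ciss17}.

\begin{corollary}
Let $T\colon\RR^d\to\RR^m$ be nonexpansive, let $C\subset\RR^d$ be
compact, let $\varepsilon>0$, and let $n\geq d+m+2$. Then:
\begin{enumerate}
\item\label{c:pi}
There are closed half-spaces $H_1,\ldots,H_L$ of $\RR^n$ and an affine
operator $Q\colon\RR^n\to\RR^m$, whose weight has orthonormal rows, such
that
\begin{equation}
(\forall x\in C)\quad
\bigl\|Tx-(Q\circ\proj_{H_L}\circ\cdots\circ\proj_{H_1})(x,0)\bigr\|
\leq\varepsilon.
\end{equation}
\item\label{c:pii}
Let $\Sigma$ and $q$ be as in Lemma~\ref{l:half}, and suppose that $q$
divides $n$. Then $T$ is within $\varepsilon$ on $C$ of a network of
width $n$ whose first weight has orthonormal columns, whose last weight
has orthonormal rows, and whose other weights are orthogonal.
\end{enumerate}
\end{corollary}
\begin{proof}
\ref{c:pi}: As in the proof of Theorem~\ref{t:2}, $T$ is within
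$\varepsilon$ on $C$ of a chain in the hyperplane $Z=\{\xi_n=0\}$,
preceded by $x\mapsto(x,0)$ and followed by a coordinate projection. By
the singular value decomposition, each affine factor of the chain is a
composition of affine isometries and of maps which multiply one
coordinate $\xi_j$ by a number $\cos\vartheta$. The latter map is the
restriction to $Z$ of the rotation by $\vartheta$ in the
$(\xi_j,\xi_n)$-plane followed by $\proj_Z$, and $\proj_Z$ is a product
of two half-space projectors. The chain is thus the restriction of a
composition of affine isometries of $\RR^n$ and half-space projectors.
Since $\proj_H\circ G=G\circ\proj_{G^{-1}H}$ for every such isometry
$G$, all the isometries can be absorbed into $Q$.

\ref{c:pii}: Combine \ref{c:pi}, applied with $\varepsilon/2$, and
Lemma~\ref{l:half}.
\end{proof}

\end{document}
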